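\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\pow}{pow}

\begin{document}

\title[A short proof of Bishop's theorem]
{A short proof of the $O(n^{2.5})$ bound for nonobtuse triangulations of PSLGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that a planar straight line graph with $n$ vertices has a
conforming triangulation by $O(n^{2.5})$ nonobtuse triangles. We give a much
shorter proof. It follows only $O(n)$ propagation paths and terminates each
one independently of the others. According to the period of the sequence of
sectors it crosses, a path is either bent onto a neighboring path or closed
into a loop.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf planar straight line graph} (PSLG) $\Gamma$ consists of finitely many
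points of the plane, called vertices, and of segments between them, called
edges, whose interiors avoid the vertices and each other. A triangulation of a
finite planar set {\bf conforms} to $\Gamma$ if its vertices include those of
$\Gamma$ and each edge of $\Gamma$ is a union of its edges. It is
{\bf nonobtuse} if none of its angles exceeds $90^\circ$. Long thin rectangles
show that under any smaller angle bound the number of triangles cannot be
controlled by the number $n$ of vertices of $\Gamma$.

The existence of nonobtuse triangulations goes back to Burago and Zalgaller
\cite{BZ}; see also Baker, Grosse and Rafferty \cite{BGR}. For polygons, Bern
and Eppstein \cite{BE92} used $O(n^2)$ triangles, and Bern, Mitchell and
Ruppert \cite{BMR} lowered this to $O(n)$. A PSLG is harder because the meshes
on the two sides of an edge must agree, and it can require order $n^2$
triangles \cite{BE92}. The first polynomial upper bound, and the best we know
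of, is due to Bishop \cite{Bishop}.

\begin{thm}[Bishop]\label{main}
If $\Gamma$ is a PSLG with $n$ vertices, then some triangulation by
$O(n^{2.5})$ right triangles conforms to $\Gamma$.
\end{thm}

Nonobtuse triangulations are Delaunay, so this contains the $O(n^3)$ bound of
Edelsbrunner and Tan \cite{ET} for conforming Delaunay triangulations.

The purpose of this paper is to give a simpler proof of Theorem \ref{main}.
We keep Bishop's framework. The reduction to a Gabriel condition, the
propagation of incircle tangency points, the bending of paths inside tubes,
and the use of increasingly sparse closed loops in a spiral are all his ideas.
The difference is in how the paths are stopped. The proof in \cite{Bishop}
sorts returning paths into four types, extracts a disjoint family of return
regions, and cuts each region into $O(\sqrt n)$ narrow tubes. This creates
$O(n^{1.5})$ further paths, and stopping those that run into a spiral takes a
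construction in several stages, beginning with a dyadic merging scheme.

We instead let each of the $O(n)$ original paths run for about $n^{1.5}$
steps. Its continuation then lies in a long tube whose sides have already been
drawn. If the sequence of sectors crossed by the tube has a long period, we
bend the path onto a side. If the period is short, we close the path into a
loop. The condition imposed on each point survives the addition of other
points, so these constructions may overlap in any way. Return regions, their
classification, the narrow tubes and the merging scheme are therefore not
needed. They are replaced by two estimates on turning, Lemmas \ref{turn} and
\ref{long}. The second uses the secant argument from Hopf's proof of the
Umlaufsatz \cite{Hopf}. Grouping orbits by their itineraries is a standard
device for interval exchange maps \cite{Keane}.

Section \ref{gabriel} reduces the theorem to placing points on edges, and
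Section \ref{packing} justifies this reduction. The only meshing result we
quote is the disk packing lemma of \cite{BMR}. Sections \ref{sectors} and
\ref{tubes} describe propagation and bending, Section \ref{turning} proves the
turning estimates, and Sections \ref{reduction} and \ref{finish} place the
points.

\section{Gabriel triangles}\label{gabriel}

All disks are closed. Let $T$ be a triangle and $P$ a finite set containing
its vertices. The points of $P$ cut $\partial T$ into segments, and the disks
having these segments as diameters are the {\bf Gabriel disks} of $T$. We say
that $P$ makes $T$ {\bf Gabriel} if
\begin{enumerate}
\item[(G1)] each Gabriel disk meets $P\cap\partial T$ only in the two ends of
its segment, and
\item[(G2)] no three Gabriel disks have a common point.
\end{enumerate}
The following statement is essentially Theorem 2.1 of \cite{Bishop}, where it
is extracted from the arguments of \cite{BMR}.

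\begin{thm}\label{local}
Suppose $P$ makes $T$ Gabriel and cuts $\partial T$ into $m$ segments. Then
$T$ has a triangulation by $O(m)$ right triangles whose vertices on
$\partial T$ are exactly the endpoints and midpoints of these segments.
\end{thm}

The main work is to find $P$.

\begin{thm}\label{points}
For any planar triangulation with $t$ triangles there is a set $P$ of
$O(t^{2.5})$ points on its edges that makes every triangle Gabriel.
\end{thm}

To deduce Theorem \ref{main}, extend $\Gamma$ to a triangulation of its convex
hull with $O(n)$ triangles, first adding a vertex or two if $\Gamma$ lies on a
line. Apply Theorem \ref{points}, and then apply Theorem \ref{local} to each
triangle. Adjacent triangles receive the same vertices on their common edge,
so the result is a conforming triangulation by $O(n^{2.5})$ right triangles.

\section{Proof of Theorem \ref{local}}\label{packing}

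This section follows the method of \cite{BMR}, and nothing in it is used
later. We quote Lemma 1 of \cite{BMR}, which is also proved as Lemma 1 of
\cite{BE00}.

\begin{lemma}[Bern, Mitchell and Ruppert]\label{pack}
Let $H$ be a Jordan domain bounded by $m$ concave circular arcs that meet at
zero angles. One can insert $O(m)$ disks successively, each contained in an
uncovered region of $H$ and tangent to at least three of its sides, so that
every region left uncovered has at most four sides.
\end{lemma}

The {\bf power} of a disk with center $c$ and radius $r$ is the function
$\pow_c(z)=|z-c|^2-r^2$. The difference of two powers is affine and vanishes
on the radical axis, which is perpendicular to the line of centers. Call two
disks {\bf linked} if they intersect and each has the strictly smaller power
at its own center. Their radical axis then crosses the open segment between
the centers, at a point we call their {\bf foot}. Externally tangent disks are
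linked, and their foot is the point of tangency.

Consider a polygon whose vertices are centers of disks, consecutive disks
being linked. Call it {\bf good} if it has a triangulation by $O(1)$ right
triangles whose boundary vertices are exactly these centers and the feet of
consecutive disks.

\begin{lemma}\label{three}
If three pairwise linked disks have no common point, then the triangle of
their centers is good.
\end{lemma}

\begin{proof}
Let $o$ minimize the maximum of the three powers. The minimum value is
positive, and $0$ is a convex combination of the gradients $2(o-c)$ of the
powers that attain it. If some center were not needed in this combination,
then the maximum of the other two powers would have the same positive minimum,
although those two disks intersect. So $o$ is interior to the triangle and lies
on all three radical axes. Joining $o$ to the centers and the feet gives six
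right triangles.
\end{proof}

\begin{lemma}\label{four}
Let $d$ lie on the side $ac$ of a triangle $abc$. If disks centered at
$a,b,c,d$ are externally tangent in this cyclic order, then the polygon $abcd$
is good.
\end{lemma}

\begin{proof}
Let the radii be $r_a,r_b,r_c,r_d$. Their sum $s$ is the semiperimeter, and
the triangle inequality gives $r_d<r_b$. The tangents from $a,b,c$ to the
incircle have lengths $r_a+r_d$, $r_b-r_d$, $r_c+r_d$. Thus the incircle
touches $ac$ at $d$, and each of the four feet is at distance $r_d$ from the
point where the incircle touches its side. The feet are therefore equidistant
from the incenter $o$. Joining them to $o$ gives an isosceles triangle, which
$od$ cuts into two right triangles, and three kites with axes $oa$, $ob$, $oc$.

A convex kite is cut into right triangles by its diagonals. The kites at $a$
and $c$ are convex because $|o-a|>r_a$ and $|o-c|>r_c$. If $2\beta$ is the
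angle at $b$, the third kite is convex when
$r_b\cos\beta\le|o-b|=(r_b-r_d)/\cos\beta$. By the half-angle formula
$$\cos^2\beta=\frac{s\,(r_b-r_d)}{(r_a+r_b)(r_b+r_c)},$$
this is equivalent to $r_br_d\le r_ar_c$. In that case we are done.

Suppose $r_br_d>r_ar_c$, and cut the triangle along $bd$. If the disks at $b$
and $d$ intersect, they are linked. Indeed, $\pow_b-\pow_d$ is negative at $b$
since $r_b>r_d$, and it is positive at both feet on $ac$, hence at $d$. Lemma
\ref{three} then applies to $abd$ and $cbd$. If the two disks are disjoint,
insert between them the disk tangent to both with center on $bd$. Its radius
$r$ is less than $r_a$ and $r_c$ by the triangle inequality. Hence $r_ar$ and
$r_cr$ are less than $r_ar_c<r_br_d$, and the previous paragraph applies to
both halves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Consider a finite family of disks in which no three have a common point and
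any two that intersect are linked. Join the centers of intersecting disks to
form a graph $G$, and trim each disk along its common chords with the others.
The caps removed from a disk are disjoint and miss its center, and the trimmed
disks tile the union of the family. Each edge of $G$ passes from one trimmed
disk directly into another at their foot. So $G$ is a plane graph, and it cuts
the trimmed disks into wedges, each with one circular side. If a bounded face
of $G$ is a simple $j$-gon, removing its $j$ wedges leaves a {\bf hole}
bounded by $j$ concave arcs.

The Gabriel disks form such a family. Indeed, by (G1), at the two ends of the
segment defining one disk the power of any other is nonnegative, and it is
positive at one end at least. So the first disk has the smaller power at the
midpoint. The cycle of $G$ through consecutive centers bounds a convex polygon,
obtained from $T$ by removing three corner triangles. In each corner triangle
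the altitude from the vertex of $T$ lies on a radical axis, so it ends at the
foot and gives two right triangles. The other edges of $G$ are chords of the
convex polygon. Thus the bounded faces are simple polygons with $O(m)$ sides in
total. Faces remain simple when we insert into a hole a disk tangent to two or
more of its sides.

At each corner of a hole where two circles cross, insert a small disk tangent
to both, cutting off a three-sided hole. Apply Lemma \ref{pack} to the other
holes. Now $G$ has $O(m)$ bounded faces, and each is either a triangle or a
quadrilateral whose consecutive disks are tangent. The triangles are good by
Lemma \ref{three}. In a quadrilateral choose an interior diagonal. It is not an
edge of $G$, so the disks at its ends are disjoint. Insert between them the
disk tangent to both and centered on the diagonal, and apply Lemma \ref{four}
to each half. (That lemma allows this disk to overlap the remaining two.) So
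all bounded faces are good, and their triangulations fit together as required.
\end{proof}

\section{Sectors and safe points}\label{sectors}

Fix a triangulation with $t$ triangles and put $N=6t$. From now on,
``vertex'' and ``edge'' refer to this triangulation.

The points where the incircle of a triangle $T$ touches $\partial T$ are the
{\bf cusps} of $T$. Three disks centered at the vertices of $T$ are mutually
tangent at the cusps, and they meet $T$ in three {\bf sectors}. Each sector has
an {\bf apex} at a vertex and two {\bf legs} running from the apex to cusps.
The six legs cover $\partial T$, and each of the three disks meets $\partial T$
only in its own two legs. An {\bf arc} of a sector is a circular arc of
positive radius, centered at the apex, that crosses the sector from one leg to
the other. For a sector of angle $\theta$ we put
$$\kappa=\theta^2/5<1-\cos\theta .$$

Let $P$ be a finite set of points on the edges. We always assume that $P$
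contains all vertices and cusps. Suppose $p\in P$ lies on a leg of a sector $S$
at distance $b>0$ from the apex. Among the distances from the apex to points of
$P$ on the \emph{other} leg, let $a$ be the largest with $a\le b$ and $a'$ the
smallest with $a'\ge b$. We say $p$ is {\bf safe in $S$} if
\begin{equation}\label{safe}
\Bigl(1-\frac ab\Bigr)\Bigl(1-\frac b{a'}\Bigr)\le\kappa .
\end{equation}
The apex always counts as safe in $S$. A point is {\bf safe} if it is safe in
every sector that has it on a leg. Note that $p$ is safe in $S$ if the arc of
$S$ starting at $p$ ends in $P$. Note also that \emph{a safe point remains safe
when $P$ is enlarged}.

\begin{lemma}\label{safeG}
If all points of $P$ are safe, then $P$ makes every triangle Gabriel.
\end{lemma}

\begin{proof}
A Gabriel disk $D$ of $T$ has its diameter on a leg of some sector $S$, say
from distance $a$ to distance $a'>a$ from the apex. It lies in the disk
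defining $S$, so (G1) can fail only at a point of the other leg, at a distance
$b>0$ from the apex. That point is in $D$ exactly when
$b^2-(a+a')b\cos\theta+aa'\le0$, that is, when
$$(b-a)(a'-b)\ge(1-\cos\theta)\,b\,(a+a').$$
This forces $a<b<a'$ and contradicts \eqref{safe}. So (G1) holds.

Among any three Gabriel disks of $T$, two belong either to the same leg or to
different sectors. Such a pair can meet only at a point of $P\cap\partial T$,
and by (G1) that point lies in just two Gabriel disks. This gives (G2).
\end{proof}

\section{Tubes and bending}\label{tubes}

A {\bf step} is a sector together with a direction in which to cross it. There
are $N$ different steps, and at most four begin on any one edge. There are also
at most $N$ edges and at most $N$ cusps. A step is a {\bf left turn} or a
{\bf right turn} according to the side on which the apex lies.

A {\bf tube} of width $w>0$ consists of steps $\sigma_1,\dots,\sigma_k$ and
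segments $I_0,\dots,I_k$ of length $w$, its {\bf cross-sections}. We require
that the arcs of $\sigma_i$ carry $I_{i-1}$ onto $I_i$, and that $\sigma_i$ and
$\sigma_{i+1}$ lie on opposite sides of $I_i$. A tube may overlap itself. We
write $\theta_i$ and $\kappa_i$ for the values of $\theta$ and $\kappa$ in
$\sigma_i$.

Give each cross-section the coordinate $x\in[0,w]$, measured from its left end
as seen in the direction of travel. The arcs preserve $x$. Let $R_i(x)$ be the
radius of the arc of $\sigma_i$ with coordinate $x$. It has slope $1$ in $x$ at
a left turn and slope $-1$ at a right turn. For $0<x<w$ these arcs join to form
a $C^1$ curve, a {\bf leaf}, which meets the edges at right angles. Restricting
$x$ to a subinterval gives a narrower tube, which we call a {\bf strip}.

The word $\sigma_1\cdots\sigma_k$ is the {\bf itinerary}. A positive integer
$d$ is a {\bf period} of it if $\sigma_i=\sigma_{i+d}$ whenever both are
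defined; in particular $k$ is a period. The tube is {\bf embedded} if $I_i$ and
$I_j$ have disjoint interiors whenever $i\ne j$ and $\sigma_i=\sigma_j$.

\begin{lemma}\label{period}
If the itinerary of a tube has least period $d$, then the first $d$ steps form
an embedded tube.
\end{lemma}

\begin{proof}
Suppose $i<j$, $\sigma_i=\sigma_j$, and $I_i$ and $I_j$ share an interior
point. A point interior to a leg determines the sector on that side of its
edge. Following the arcs forwards and backwards from the shared point
therefore shows that $\sigma_{i+h}=\sigma_{j+h}$ whenever both are defined.
Thus $j-i$ is a period, and $j>d$.
\end{proof}

The next lemma is our version of Bishop's displacement estimate. The parameter
$g$ bounds the gaps in $P$; smaller gaps allow more bending.

\begin{lemma}\label{bend}
Consider a tube of width $w$ with $k$ steps, put $r_i=\min_xR_i(x)$, and let
$0<g\le\infty$. Suppose
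\begin{equation}\label{room}
\sum_{i=1}^k\kappa_i\,r_i\max(1,r_i/g)\ge w .
\end{equation}
Then there are points $p_i\in I_i$, with $p_0$ the right end of $I_0$ and $p_k$
the left end of $I_k$, that have the following property. If $P$ contains them,
and each cross-section lies between two points of $P$ on its edge at most $g$
apart, then $p_{i-1}$ and $p_i$ are safe in the sector of $\sigma_i$ for every
$i$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the $i$th term of \eqref{room}. Choose the $p_i$ to have
coordinates $w=x_0\ge\dots\ge x_k=0$ with $x_{i-1}-x_i\le\delta_i$. Consider
$p_{i-1}$ or $p_i$ in the sector of $\sigma_i$. We may assume it is not the
apex, and take $a,b,a'$ as in \eqref{safe}; then $b\ge r_i$. Both $b-a$ and
$a'-b$ are at most $g$, and one of them is at most $\delta_i$. So both factors
in \eqref{safe} are at most $\min(1,g/b)$, and one is at most
$\delta_i/b\le\kappa_i\max(1,b/g)$. Their product is at most $\kappa_i$.
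\end{proof}

\section{Turning in embedded tubes}\label{turning}

Let $\Theta^+$ and $\Theta^-$ be the sums of the angles $\theta_i$ over the
left turns and the right turns of a tube, respectively. Between two visits to
the same edge a leaf is somewhere parallel to that edge, and at both visits it
is perpendicular to it. Hence, if a leaf visits some edge $m$ times, then
\begin{equation}\label{rolle}
\Theta^++\Theta^-\ge\pi(m-1).
\end{equation}

\begin{lemma}\label{turn}
In an embedded tube of width $w$, for $0\le x\le w$,
$$\sum_{\rm left}\kappa_iR_i(x)\ge\frac{x\,(\Theta^+)^2}{10N},\qquad
\sum_{\rm right}\kappa_iR_i(x)\ge\frac{(w-x)(\Theta^-)^2}{10N}.$$
\end{lemma}

\begin{proof}
Suppose a left turn $\sigma$ of angle $\theta_\sigma$ occurs $m_\sigma$ times.
The corresponding cross-sections do not overlap, so for the $j$th of them,
counted from the apex, $R_i(x)\ge(j-1)w+x\ge jx$. Thus $\sigma$ contributes at
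least $x(m_\sigma\theta_\sigma)^2/10$ to the first sum. The numbers
$m_\sigma\theta_\sigma$ add up to $\Theta^+$ and there are at most $N$ of them,
so the Cauchy--Schwarz inequality gives the first estimate. The second is
symmetric.
\end{proof}

This says little about a leaf near the left side that mostly turns left. Such
a leaf must spiral, however, and so it must be long. That is the idea of the
next proof.

\begin{lemma}\label{long}
There is an absolute constant $A\ge10$ such that every embedded tube of width
$w$ with $K\ge AN^{3/2}$ steps satisfies
$$\sum_{i=1}^K\kappa_iR_i(0)^2\ge2w^2 .$$
\end{lemma}

\begin{proof}
Scale so that $w=1$ and suppose the inequality fails. By continuity,
$\sum\kappa_iR_i(x)^2<2$ for some $0<x<1/2$. We show that $K=O(N^{3/2})$.

Some edge $e$ contains at least $K/N$ of the cross-sections
$I_0,\dots,I_{K-1}$. Let $\gamma$ be the part of the leaf with coordinate $x$
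between the first and last of them, and let $\Theta^\pm$ refer to this part.
Leaves do not branch, so $\gamma$ could meet itself only by closing up. The
leaf would then repeat a step from the same point, which is impossible in an
embedded tube. So $\gamma$ is a simple $C^1$ arc. By Cauchy--Schwarz its length
is at most
$$\sum\theta_iR_i(x)\le\Bigl(5K\sum\kappa_iR_i(x)^2\Bigr)^{1/2}\le\sqrt{10K}.$$
At right turns $R_i(x)\ge1/2$, so Lemma \ref{turn} gives
$2>(\Theta^-)^2/(40N)$. Thus
\begin{equation}\label{right}
\Theta^-\le9\sqrt N .
\end{equation}

Next we bound the net rotation $\Theta^+-\Theta^-$ of the tangent.
Parameterize $\gamma$ by $[0,1]$ at constant speed. The direction of
$\gamma(v)-\gamma(u)$, taken to be the tangent direction when $u=v$, has a
continuous argument on the triangle $0\le u\le v\le1$. Comparing the diagonal
with the other two sides gives Hopf's identity
$$\Theta^+-\Theta^-=\Delta_{\gamma(0)}+\Delta_{\gamma(1)},$$
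where $\Delta_a$ is the change in $\arg(z-a)$ as $z$ traverses $\gamma$.

Let $a\in e$ be either endpoint of $\gamma$, and cut $\gamma$ into
{\bf excursions} at its visits to $e$. An excursion and the segment of $e$
between its ends form a piecewise smooth Jordan curve. Along this curve
$\arg(z-a)$ changes by $0$ or $\pm2\pi$ if $a$ is off the curve, and by plus or
minus the interior angle at $a$ if $a$ is on it. The segment lies on a line
through $a$ and contributes nothing. So each excursion contributes at most
$2\pi$ to $|\Delta_a|$.

An excursion that starts farther than $\sqrt N$ from $a$ and is shorter than
$\sqrt N$ contributes zero, since it stays in a disk that misses $a$ and ends
on the ray from $a$ on which it began. At most $\sqrt{10K/N}$ excursions have
length $\sqrt N$ or more. At most $4(2\sqrt N+2)$ start within $\sqrt N$ of
$a$, because at most four different steps begin on $e$, and the occurrences of
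each begin on non-overlapping unit intervals. Therefore
$$\Theta^+-\Theta^-=O\bigl(\sqrt N+\sqrt{K/N}\bigr).$$
Together with \eqref{rolle} and \eqref{right} this gives
$K/N=O(\sqrt N+\sqrt{K/N})$. Hence $K/N=O(\sqrt N)$, with an absolute constant.
\end{proof}

\section{Proof of Theorem \ref{points}: reduction to one loose end}
\label{reduction}

Put $K=\lceil AN^{3/2}\rceil$ and $L=8K$. The {\bf depth} of a point on an edge
is the least number of arcs in a chain joining it to a cusp (infinite if there
is no such chain). Let $P_0$ consist of the vertices and all points of depth at
most $L$.

At most four arcs end at a cusp, and at most two end at any other point. A
shortest chain from the cusps is therefore determined by its length and its
directed first arc, and there are at most $4N$ points of each finite depth. So
$|P_0|=O(NK)$.

A point of depth less than $L$ is safe, since all its arcs end in $P_0$. A
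point of depth $L$ is safe in the sector through which it was reached, and it
lies on at most one other sector. If it is not safe there, we call it a
{\bf loose end}. There are at most $4N$ loose ends.

\begin{lemma}\label{loose}
For each loose end $p$ there is a set $Q_p$ of $O(K)$ points on the edges such
that $p$ and all points of $Q_p\setminus P_0$ are safe with respect to
$P_0\cup Q_p$.
\end{lemma}

Given this lemma, let $P$ be the union of $P_0$ and all the sets $Q_p$. Safety
is preserved under enlargement, so every point of $P$ is safe. Since
$|P|=O(NK)=O(t^{2.5})$, Theorem \ref{points} follows from Lemma \ref{safeG}.

\section{Proof of Lemma \ref{loose}}\label{finish}

Starting at $z_0=p$, cross the sector in which $p$ is not safe, and continue
along arcs through points $z_1,z_2,\dots$. If within $L$ steps we reach $P_0$
or the boundary of the triangulation, the points visited form a suitable $Q_p$.

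Otherwise we obtain $L$ arcs that avoid the cusps. Slide this curve to the left
and to the right as far as its itinerary $\sigma_1\cdots\sigma_L$ allows. It
sweeps out a tube with cross-sections $I_0,\dots,I_L$, of width $w$ say, in
which it is the leaf with some coordinate $x\in(0,w)$. The key observation is
that
\begin{equation}\label{ends}
\text{both ends of every $I_i$ belong to $P_0$.}
\end{equation}
Indeed, the sliding stops when some arc either shrinks to its apex or reaches
the cusps of its sector. In the first case that whole side of the tube is a
single vertex, since a leg contains no vertex but its apex. Otherwise the side
is a chain of $L$ arcs through a cusp, so the ends of these arcs have depth at
most $L$.

Let $k$ be the least period of the itinerary.

\subsection*{Case 1: $k\ge K$. Bending onto a side}
By Lemma \ref{period} the first $K$ steps form an embedded tube. Reflecting the
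plane if necessary, assume $x\le w/2$, and consider the strip $[0,x]$ of this
tube. Its smallest radius in step $i$ is $r_i=R_i(0)$ at a left turn. At a
right turn $R_i(0)\ge w$, so $r_i=R_i(0)-x\ge R_i(0)/2$. By Lemma \ref{long},
$$\sum_{i=1}^K\frac{\kappa_ir_i^2}{w}\ge\frac w2\ge x .$$
So Lemma \ref{bend} applies to the strip with $g=w$, and \eqref{ends} supplies
its hypothesis on $P$. Let $Q_p=\{p_0,\dots,p_K\}$ be the resulting points.
Then $p_0=p$ is safe and $p_K\in P_0$. Any other $p_i$ is either in $P_0$ or
interior to $I_i$. In the latter case it lies only on the sectors of $\sigma_i$
and $\sigma_{i+1}$, and so it is safe.

\subsection*{Case 2: $k<K$. Closing into a loop}
The segments $I_0$ and $I_k$ lie on the same leg, so one is a translate of the
other. Since the steps repeat, $I_{i+k}$ is $I_i$ shifted to the right by a
signed distance that does not depend on $i$. The shift is not zero, because
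$z_k\ne p$. After reflecting and scaling we may assume it equals $1$.

Let $q$ be the largest even integer with $(q+2)k\le L$. Then $4K<qk\le L$, and
so $q\ge6$. For $0\le i\le2k$ let $J_i$ be the convex hull of
$I_i\cup I_{i+qk}$. These are the cross-sections of a tube of width $W=w+q$
with itinerary $\sigma_1\cdots\sigma_{2k}$. This word also has least period
$k$, since a smaller period would extend by $k$-periodicity to
$\sigma_1\cdots\sigma_L$. By Lemma \ref{period}, $J_0,\dots,J_k$ are the
cross-sections of an embedded tube $J$. It has the following properties.
\begin{enumerate}
\item[(a)] Coordinate $y$ in $J_0$ and coordinate $y-1$ in $J_k$ give the same
point.
\item[(b)] In each $J_i$ the points with coordinates $0,1,\dots,q$ and
$W,W-1,\dots,W-q$ belong to $P_0$, by \eqref{ends}.
\item[(c)] $\Theta^++\Theta^-\ge k/N$. This follows from \eqref{rolle}, since a
leaf of $J$ visits some edge at least $\max(2,k/N)$ times.
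\end{enumerate}
By (a), a path that crosses the strip $[y-1,y]$ from right to left is a closed
loop. We shall use one such loop to end the path from $p$, and others to keep
the gaps small. The point $z_{qk/2}$ has coordinate $y_*=x+q/2$ in $J_0$. Put
$$U=\{0,1,\dots,q\}\cup\{q^2/j:1\le j\le q\},$$
$$Y=\bigl(\{y_*\}\cup U\cup(W-U)\bigr)\cap[q/2,\,W-q/2],$$
and note that $y_*\in Y$. For $y\in Y$, let $r=\min(y-1,W-y)$ be the distance
from the strip $[y-1,y]$ to the nearer side of $J$. Then $r\ge q/3\ge2$. Set
$$g=80r^2/q^2\quad\text{if } r\le q^2/2,\qquad g=\infty\quad\text{otherwise}.$$
In both cases $r\max(1,r/g)\ge q^2/80$.

The smallest radii $r_i$ of the strip are $R_i(y-1)$ at left turns and $R_i(y)$
at right turns, where $R_i$ now refers to $J$. All are at least $r$. Lemma
\ref{turn} and (c) give $\sum\kappa_ir_i\ge rk^2/(20N^3)$, and hence
$$\sum_{i=1}^k\kappa_ir_i\max(1,r_i/g)\ge\frac{q^2k^2}{1600N^3}
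\ge\frac{K^2}{100N^3}\ge1 .$$
So Lemma \ref{bend} produces a loop in the strip for every $y\in Y$. Let $Q_p$
consist of the points of these loops together with $z_1,\dots,z_{qk/2}$. There
are $O(q)$ loops with $k$ points each, so $|Q_p|=O(qk)=O(K)$.

It remains to check the hypothesis on $P=P_0\cup Q_p$ in Lemma \ref{bend} when
$r\le q^2/2$. For each $u\in U\cup(W-U)$ lying in $[0,W]$, every cross-section
of $J$ has a point of $P$ with coordinate within $1$ of $u$. It comes from a
loop if $u\in Y$ and from (b) if not. This statement is symmetric in the two
sides of $J$, so we may measure from the nearer side and take the strip to be
$[r,r+1]$.

Consecutive elements $u<u'$ of $U$ satisfy either $u'-u=1$ or
$u'-u=uu'/q^2\le2u^2/q^2$. Put $h=1+8r^2/q^2$. Since $r+2\le2r\le q^2$, the set
$U$ meets both $[r-1-h,\,r-1]$ and $[r+2,\,r+2+h]$. Therefore every
cross-section has points of $P$ in $[r-2-h,\,r]$ and in $[r+1,\,r+3+h]$. (If
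the second element of $U$ exceeds $W$, use the endpoint $W$.) These two points
enclose the strip, and their distance is at most
$$5+2h=7+16r^2/q^2\le80r^2/q^2=g .$$

Thus each point of a loop is safe in the sectors before and after it on the
loop. It is interior to a cross-section of $J$, so it lies on no other sector.
In particular $z_{qk/2}$, where the loop for $y_*$ begins, is safe. The points
$z_0,\dots,z_{qk/2-1}$ are safe because all their arcs end in $P$. This proves
Lemma \ref{loose}, and with it Theorems \ref{points} and \ref{main}. \qed

\end{document}
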